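\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\lie}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\Lan}{L\text{-}\mathrm{an}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Dimension of analytic vectors]{The Dimension of Analytic Vectors in $p$-adic Banach Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22E50; Secondary 11S80, 14L05}

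\begin{abstract}
Let $\Pi$ be an admissible Banach representation of a $p$-adic Lie group over a finite extension $L$ of $\Q_p$. We prove that its locally $L$-analytic vectors have dimension at most $\dim\Pi/[L:\Q_p]$. More generally, we find the best constant in such an inequality for the vectors killed by any ideal of the Lie algebra defined over the coefficient field. It is a Harder--Narasimhan slope. As an application, the holonomic bound on the dimension passes from a Banach representation of a reductive group to all of its partially analytic parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a finite extension of $\Q_p$ of degree $d$ and let $G$ be a locally $L$-analytic group. The work of P.~Schneider and J.~Teitelbaum provides two abelian categories of representations of $G$ over a $p$-adic field $K\supseteq L$: the admissible Banach representations \cite{ST1} and the admissible locally $L$-analytic representations \cite{ST3}. Each carries a dimension function. On the first it comes from the Iwasawa algebra and measures the growth of invariant vectors modulo $p$. On the second it comes from the distribution algebra. It was constructed in \cite{ST3} for $L=\Q_p$, and for all $L$ by T.~Schmidt \cite{S1} through his theorem on Auslander regularity.

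The two categories are linked by the functor $\Pi\mapsto\Pi^{\Lan}$ of locally $L$-analytic vectors. For $L=\Q_p$ it is exact and preserves dimensions (\cite{ST3}, Thm.~7.1; \cite{DPS}, Sect.~3). For $L\neq\Q_p$ it is neither exact nor faithful (cf.~\cite{S2}). As far as we know, the only general relation between the two dimensions has then been the evident bound $\dim\Pi^{\Lan}\leq\min(\dim\Pi,\dim_LG)$. The basic examples suggest much more. For the regular representation of a compact group, or a principal series induced from an $L$-analytic character, the Banach dimension is exactly $d$ times the analytic one. We prove that these examples are extremal.

\medskip\noindent{\bf Theorem A.} {\it Every admissible Banach representation $\Pi$ of a locally $L$-analytic group satisfies}
\[\dim\Pi^{\Lan}\ \leq\ \frac{\dim\Pi}{[L:\Q_p]}.\]

The $L$-analytic vectors are those locally $\Q_p$-analytic vectors which satisfy the Cauchy--Riemann equations. These equations form an ideal in $\lie_K=\lie\otimes_{\Q_p}K$, where $\lie$ is the Lie algebra of $G$. Now let $G$ be any locally $\Q_p$-analytic group of positive dimension and $\kk$ any ideal of $\lie_K$. Write $\Pi^\kk$ for the locally analytic vectors killed by $\kk$, and put
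\[\mu(\kk):=\max_{\fa}\ \frac{\dim_K\,\lie_K/(\kk+\fa_K)}{\dim_{\Q_p}\lie/\fa},\]
where $\fa$ runs through the proper ideals of $\lie$.

\medskip\noindent{\bf Theorem B.} {\it Every admissible Banach representation $\Pi$ of $G$ satisfies
\[\dim\Pi^\kk\ \leq\ \mu(\kk)\cdot\dim\Pi.\]
The constant is optimal: equality holds for the regular representation of an infinite quotient of a compact open subgroup.}

\medskip
For vectors that are analytic with respect to a set $J$ of embeddings of $L$, the constant is $|J|/d$. Suppose that $G$ is reductive, with a flag variety of dimension $f$ over $L$. If $\dim\Pi\leq df$, it follows that the $J$-analytic vectors have dimension at most $|J|f$. Dospinescu, Pa\v{s}k\=unas and Schraen \cite{DPS} proved $\dim\Pi<2df$ in the presence of an infinitesimal character, and asked whether $\dim\Pi\leq df$. Sorgdrager \cite{So} established this for $\mathrm{GL}_2(L)$ and its inner form when $p>2$. For these groups see also the finiteness results for analytic vectors in \cite{DPS} and \cite{Di}. The theorems above require neither a reductive group nor an infinitesimal character.

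There is no inequality in the opposite direction, since $\Pi^{\Lan}$ may vanish for $\Pi$ of large dimension. Our method applies to subrepresentations of the locally analytic vectors. We do not know whether the bounds hold for all subquotients killed by $\kk$, or for the higher analytic vectors of \cite{S2}.

The proof counts matrix coefficients, and the paper is organized as follows. Section 2 collects the dimension theory. In section 3 we show that if $\Pi^\kk$ has dimension $k$, then $\Pi$ has about $t^k$ independent coefficients which are killed by $\kk$ and behave like polynomials of degree $t$. Modulo $p$, a polynomial of degree $t$ on $o_L$ is constant on the cosets of $p^mo_L$ once $p^{md}$ exceeds a fixed multiple of $t$ (section 4). But there is room for only $O(p^{m\dim\Pi})$ coefficients of this level, and Theorem A follows. For general $\kk$ we need an interpolation estimate with the optimal exponent on an arbitrary lattice. It is derived in sections 5--6 from the slopes of a $p$-divisible group. The theorems are proved in section 7, and section 8 contains applications.

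Estimates of this type are analogues of Markov's inequality, and are related to the $p$-adic Schwarz lemmas of transcendence theory \cite{Se}. We use Amice's bases \cite{Am} throughout. The expansion of analytic functions by means of a formal group is taken from the Fourier theory of \cite{ST2} and its extension in \cite{KS}.

\medskip\noindent{\it Notations.} The field $K\subseteq C:=\mathbb{C}_p$ is finite over $\Q_p$, with integers $o$, uniformizer $\pi$ and residue field $\F$. We normalize $|p|=p^{-1}$ and write $v$ for the corresponding valuation. We put $\kappa=1$ for odd $p$ and $\kappa=2$ for $p=2$. Representations are over $K$, a prime denotes the continuous dual, and $K[[H]]:=o[[H]][1/p]$. Unless stated otherwise, $G$ is a locally $\Q_p$-analytic group of dimension $n\geq1$ with Lie algebra $\lie$, and $\kk$ is an ideal of $\lie_K$. For a $\Z_p$-lattice $T$ we write $T_C:=T\otimes_{\Z_p}o_C$.

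\section{Dimension of admissible representations}

We recall the two dimension functions and put them into the form needed later.

Call a lattice $T\subseteq\lie$ {\it uniform} if $[T,T]\subseteq p^\kappa T$ and the exponential identifies $T$, with its Hausdorff group law, with an open subgroup $H$ of $G$. Every lattice becomes uniform after multiplication by a large power of $p$. If $T$ is uniform, then $H$ is a uniform pro-$p$ group and $\exp(p^mT)=H^{p^m}$. Moreover, $\exp$ carries the cosets of $p^mT$ to the cosets of $H^{p^m}$ (\cite{DDMS}, Cor.~4.15 and Ch.~9). Fix such a pair $T,H$.

The grade $j_R(N)$ of a module $N$ over a ring $R$ is the least $i$ with $\mathrm{Ext}^i_R(N,R)\neq0$. For an admissible Banach representation $\Pi$ and an admissible locally analytic representation $V$ one sets
\[\dim\Pi:=n-j_{K[[H]]}(\Pi'),\qquad\dim V:=n-j_{D(H,K)}(V').\]
These numbers do not depend on $H$ and do not increase on passage to subquotients (\cite{ST3}, Sect.~8; \cite{DPS}, Sect.~3). The zero representation satisfies all our upper bounds by convention.

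For a Lie lattice $\fl\subseteq\lie$, let $A(\fl)^\circ$ be the $p$-adic completion of $U(\fl\otimes o)$ and put $A(\fl):=A(\fl)^\circ[1/p]$. We use three known facts.

\begin{enumerate}
\item[(D1)] The Banach algebras $D_m:=D_{r_m}(H,K)$, $r_m=p^{-1/p^m}$, form a Fr\'echet--Stein structure on $D(H,K)$. The algebra $D_m$ contains $A(p^{m-\kappa}T)$ and is free over it on coset representatives for $H/H^{p^m}$. For $x\in p^mT$ the group element $\exp x$ equals $e^x=\sum x^i/i!$ in this subalgebra (\cite{DPS}, Sect.~2.1--2.2).

\item[(D2)] If $N$ is coadmissible and $N_m:=D_m\otimes_{D(H,K)}N$, then $j_{D(H,K)}(N)=j_{D_m}(N_m)$ for all large $m$ (\cite{ST3}, Sect.~8). The grade of $N_m$ is the same over $D_m$ as over $A(p^{m-\kappa}T)$ (\cite{S1}, proof of Cor.~7.3).

\item[(D3)] If $[\fl,\fl]\subseteq p\fl$, then $A(\fl)^\circ/\pi$ is a polynomial ring $\F[X_1,\dots,X_n]$. Let $P$ be a finitely generated $A(\fl)$-module, spanned by a finitely generated $A(\fl)^\circ$-submodule $P^\circ$. Then $n-j_{A(\fl)}(P)$ is the Krull dimension of $P^\circ/\pi P^\circ$ (\cite{LVO}, III.2.5.2). We denote it by $\dim P$.
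\end{enumerate}

The locally analytic vectors $\Pi^\an$ form an admissible representation with dual $D(H,K)\otimes_{K[[H]]}\Pi'$ (\cite{ST3}, Thm.~7.1). The ideal $\kk$ is stable under $\mathrm{Ad}(H)$. Hence $\Pi^\kk:=\{v\in\Pi^\an:\kk v=0\}$ is a closed $H$-subrepresentation, and so is admissible.

Suppose that $G$ is locally $L$-analytic with $L\subseteq K$, and let $\kk$ be the kernel of $\lie_K\to\lie\otimes_LK$. Then $\Pi^\kk=\Pi^{\Lan}$ (cf.~\cite{S1}, Lem.~5.1). If $T$ is an $o_L$-lattice, (D1)--(D3) also hold for the $L$-analytic distribution algebra, with $\fl\otimes_{o_L}o$ and $\dim_LG$ in place of $\fl\otimes o$ and $n$. Both versions compute the Krull dimension of the same module $P^\circ/\pi P^\circ$. So $\dim\Pi^\kk$ equals $\dim_LG$ minus the codimension of $\Pi^{\Lan}$ in the sense of \cite{S1}, Sect.~8.

\begin{lemma}\label{cyclic}
Assume $\Pi^\kk\neq0$. There are a lattice $\fl=p^{m-\kappa}T$ with $m\geq1$, an element $\lambda\in\Pi'$ and a cyclic $A(\fl)$-module $P=A(\fl)u$ with the following properties:
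\begin{enumerate}
\item $[\fl,\fl]\subseteq p\fl$ and $\dim P=\dim\Pi^\kk$;
\item $\kk P=0$;
\item every element of $o[[\exp(p^\kappa\fl)]]$ which kills $\lambda$ also kills $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N:=(\Pi^\kk)'$. Choose $m\geq1$ as in (D2) and put $\fl:=p^{m-\kappa}T$. Then $[\fl,\fl]\subseteq p^m\fl$, and $N_m$ has dimension $\dim\Pi^\kk$ over $A(\fl)$. The module $N_m$ is killed by $\kk$, because the image of $N$ is dense in it. It is also a quotient of $D_m\otimes_{K[[H]]}\Pi'$. By (D1) it is therefore generated over $A(\fl)$ by the images of finitely many elements of $\Pi'$. The dimension of a finite sum of submodules is the maximum of their dimensions. So one of these elements, say $\lambda$, has an image $u$ that generates a submodule $P$ of full dimension. Property (3) holds because $\Pi'\to N_m$ is $o[[H]]$-linear.
\end{proof}

For a continuous function $\phi$ on $T$, let $\|\phi\|_\infty$ be its supremum norm. We say that $\phi\neq0$ has {\it level $m$} on $T$ if
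\[|\phi(x)-\phi(y)|<\|\phi\|_\infty\qquad\text{whenever }x\equiv y\bmod p^mT.\]
When $T$ is uniform, we identify functions on $T$ and on $H$ through $\exp$.

\begin{lemma}\label{growth}
Let $T$ be uniform, let $\lambda\in\Pi'$, and let $I$ be the annihilator of $\lambda$ in $o[[H]]$. There is a constant $c$ with the following property. If $E\subseteq C(H,K)$ is a finite-dimensional subspace orthogonal to $I$ whose nonzero elements all have level $m$, then
\[\dim_KE\leq c\,p^{m\dim\Pi}.\]
\end{lemma}

\begin{proof}
The module $M:=o[[H]]/I$ has no $\pi$-torsion, and $M[1/p]$ embeds in $\Pi'$. The $\F[[H]]$-module $\overline M:=M/\pi M$ has the same grade as $M[1/p]$ (\cite{DPS}, Sect.~3), so its dimension is at most $\dim\Pi$. By \cite{EP}, Prop.~2.18, its coinvariants under $H^{p^m}$ then have $\F$-dimension $O(p^{m\dim\Pi})$.

The reduction modulo $\pi$ of the unit ball of $E$ has $\F$-dimension $\dim_KE$. It consists of functions on $H/H^{p^m}$ that are orthogonal to the image of $I$. Hence it embeds in the dual of these coinvariants.
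\end{proof}

\section{Matrix coefficients}

The aim of this section is to turn the dimension of a module into a supply of functions of small degree.

Let $T$ be a lattice in a finite-dimensional $\Q_p$-vector space, and let $W$ be a subspace of $\Hom_{\Z_p}(T,K)$. A {\it $W$-series} is a formal sum $\phi=\sum_{i\geq0}\phi_i$ with $\phi_i\in\Sym^iW$. Let $\|\phi_i\|_T$ be the supremum of $|\phi_i|$ on the polydisc $T_C$. The series converges on $T_C$ if $\|\phi_i\|_T\to0$. Its supremum on $T_C$ is then the Gauss norm $\|\phi\|_T=\max_i\|\phi_i\|_T$. For $\phi\neq0$ we put
\[\deg_T\phi:=\max\{i:\|\phi_i\|_T=\|\phi\|_T\}.\]
This is the degree of the reduction of $\phi$, once $\phi$ is scaled to have norm one. A nonzero convergent series does not vanish identically on $T$.

\begin{proposition}\label{coefficients}
Let $\fl$ be a lattice with $[\fl,\fl]\subseteq p\fl$. Let $P=A(\fl)u$ be a module of dimension $k\geq0$ killed by $\kk$, and let $W\subseteq\lie_K^*$ be the annihilator of $\kk$. For $\xi\in P'$ put
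\[\phi_\xi(x):=\xi(e^xu)=\sum_{i\geq0}\frac{\xi(x^iu)}{i!}.\]
This is a $W$-series converging on $p^2\fl_C$. For every $t\in\N$ there is a space $E_t$ of such series with
\[\dim_KE_t=\binom{t+k}{k},\qquad\deg_{p^3\fl}\phi\leq3t\quad\text{for all }0\neq\phi\in E_t.\]
\end{proposition}

\begin{proof}
Give $P$ the Banach norm with unit ball $P^\circ:=A(\fl)^\circ u$, and extend scalars to $C$ where necessary. Since $\kk P=0$, the vector $x^iu$ depends only on $x$ modulo $\kk$. So $\phi_\xi$ is a $W$-series. For $x\in\fl_C$ we have $\|x^iu\|\leq1$, and $|i!|\geq p^{-i}$. Hence $\phi_\xi$ converges on $p^2\fl_C$ and
\begin{equation}\label{upper}
\|\phi_\xi\|_{p^2\fl}\leq\|\xi\|.
\end{equation}

Let $e_1,\dots,e_n$ be a basis of $\fl$, with reductions $X_1,\dots,X_n$. The module $P^\circ/\pi P^\circ$ is a quotient ring of $\F[X_1,\dots,X_n]$ of Krull dimension $k$. After renumbering, $X_1,\dots,X_k$ are algebraically independent in it. Thus the vectors
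\[u_\beta:=e_1^{\beta_1}\cdots e_k^{\beta_k}u,\qquad\beta\in\N_0^k,\]
are linearly independent modulo $\pi$. As $K$ is discretely valued, they belong to an orthonormal basis of $P$. Let $\xi_\beta$ be the corresponding coordinate functionals. We define $E_t$ as the span of the $\phi_{\xi_\beta}$ with $|\beta|\leq t$.

Let $\xi$ be a linear combination of norm one of these $\xi_\beta$. Then $|\xi(u_\beta)|=1$ for some $\beta$ with $|\beta|\leq t$. The terms of degree $i$ in the Hausdorff series have coefficients of valuation at least $-(i-1)/(p-1)$ (\cite{Bo}, II.8). So for $x_1,\dots,x_k\in p^3o_C$ we have $e^{x_1e_1}\cdots e^{x_ke_k}=e^z$ with $z\in p^3\fl_C$, that is,
\[\sum_\beta\xi(u_\beta)\frac{x^\beta}{\beta!}=\phi_\xi(z).\]
Taking the supremum over the $x_i$ gives
\begin{equation}\label{lower}
\|\phi_\xi\|_{p^3\fl}\geq p^{-3t}.
\end{equation}
In particular $\phi_\xi\neq0$, which proves the formula for $\dim_KE_t$. If $i=\deg_{p^3\fl}\phi_\xi$, then the component of degree $i$ has norm $p^i\|\phi_\xi\|_{p^3\fl}$ on $p^2\fl_C$. Now \eqref{upper} and \eqref{lower} yield $p^{i-3t}\leq1$.
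\end{proof}

\section{Interpolation over $o_L$}

Here we bound the level of an $L$-analytic function in terms of its degree. Let $L\subseteq K$ have degree $d$ over $\Q_p$, uniformizer $\varpi$ and a residue field with $q$ elements.

\begin{lemma}\label{lagrange}
Let $\psi\in K[x_1,\dots,x_r]$ be nonzero and of degree $<q^s$ in each variable. If $x,y\in o_L^r$ are congruent modulo $\varpi^s$, then $|\psi(x)-\psi(y)|<\|\psi\|_\infty$.
\end{lemma}

\begin{proof}
Let $S$ be a set of representatives for $o_L/\varpi^s$ and put $Q(x):=\prod_{a\in S}(x-a)$. The number $|Q'(a)|$ is the same for all $a\in S$. Consider the Lagrange polynomials $\ell_a(x):=Q(x)/((x-a)Q'(a))$.

If $x\in o_L$ is congruent to $b\in S$, then $|Q(x)|=|x-b|\,|Q'(b)|$. Hence $|\ell_a(x)|=|x-b|/|x-a|<1$ for $a\neq b$. Since $\sum_a\ell_a=1$, we also get $|\ell_b(x)-1|<1$. Now insert these estimates in the formula
\[\psi(x)=\sum_{a\in S^r}\psi(a)\prod_i\ell_{a_i}(x_i).\qedhere\]
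\end{proof}

\begin{proposition}\label{markovL}
Let $T$ be a free $o_L$-module of finite rank and $W=\Hom_{o_L}(T,K)$. Let $\phi\neq0$ be a $W$-series converging on $T_C$. If $m\geq1$ and $\deg_T\phi<p^{md}/q$, then $\phi$ has level $m$ on $T$.
\end{proposition}

\begin{proof}
Identify $T$ with $o_L^r$. Then $\phi\in K\langle x_1,\dots,x_r\rangle$, and we may assume that it has Gauss norm one. Let $t:=\deg_T\phi$ and define $s$ by $p^mo_L=\varpi^so_L$. Then $q^s=p^{md}$ and $t<q^{s-1}$.

By \cite{Am} there are monic polynomials $g_i\in o_L[x]$ of degree $i$ such that the functions $\varpi^{-w(i)}g_i$ form an orthonormal basis of $C(o_L,K)$, where
\[w(i):=\sum_{l\geq1}\lfloor i/q^l\rfloor\leq i.\]
Put $g_\al:=\prod g_{\al_i}(x_i)$ and $w(\al):=\sum w(\al_i)$. The $g_\al$ form an orthonormal basis of the Tate algebra, so $\phi=\sum a_\al g_\al$ with $|a_\al|\leq1$. The reduction of $\phi$ is a nonzero polynomial of degree $t$. Therefore $|a_\al|=1$ for some $\al$ with $|\al|\leq t$, and
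\[\|\phi\|_\infty=\max_\al|a_\al|\,|\varpi|^{w(\al)}\geq|\varpi|^t.\]
If some $\al_i\geq q^s$, then $w(\al)\geq q^{s-1}>t$. The sum of all terms of this kind thus has supremum norm smaller than $\|\phi\|_\infty$. Lem.~\ref{lagrange} applies to the remaining polynomial.
\end{proof}

\section{Slopes and formal groups}

This section and the next one prepare Theorem B. They are not needed for Theorem A.

Let $T$ be a free $\Z_p$-module of rank $n\geq1$ and $W\subseteq\Hom_{\Z_p}(T,K)$ a subspace of dimension $w$. Put
\[\mu(T,W):=\max_\fb\frac{\dim_K(W\cap\fb_K)}{\dim_{\Q_p}\fb},\]
where $\fb$ runs through the nonzero subspaces of $\Hom_{\Z_p}(T,\Q_p)$.

\begin{lemma}\label{HN}
\begin{enumerate}
\item If $T$ is a lattice in $\lie$ and $W$ is the annihilator of $\kk$, then $\mu(T,W)=\mu(\kk)$.
\item Let $\lie$ be a Lie algebra over $L$, and let $K$ contain all conjugates of $L$. For a set $J$ of embeddings $L\to K$, let $\kk_J$ be the kernel of $\lie_K\to\prod_{\sigma\in J}\lie\otimes_{L,\sigma}K$. Then $\mu(\kk_J)=|J|/d$.
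\end{enumerate}
\end{lemma}

\begin{proof}
The function $h(\fb):=\dim(W\cap\fb_K)-\mu(T,W)\dim\fb$ is nonpositive and satisfies $h(\fb+\fb')+h(\fb\cap\fb')\geq h(\fb)+h(\fb')$. So there is a largest subspace $\fb$ on which the maximum is attained. It is stable under every $\Q_p$-linear automorphism that preserves $W$.

In (1), this applies to $e^{\mathrm{ad}\,x}$ for small $x\in\lie$. Hence the annihilator $\fa$ of $\fb$ is an ideal, and $W\cap\fb_K$ is the dual of $\lie_K/(\kk+\fa_K)$. In (2), it applies to $L^\times$. Hence $\fb$ is an $L$-subspace, and every nonzero $L$-subspace gives the ratio $|J|/d$.
\end{proof}

For $\rho\in p^\Q$ with $\rho<1$, let $\B(\rho)$ be the closed polydisc of radius $\rho$ over $C$ with coordinates $Z=(Z_1,\dots,Z_w)$.

\begin{proposition}\label{formal}
Assume that no nonzero element of $T$ is killed by $W$. Then there are a $p$-divisible formal group law $F$ over $o_C$ of dimension $w$ and height $n$, with logarithm $\ell=(\ell_1,\dots,\ell_w)$, and a basis $\omega_1,\dots,\omega_w$ of $W\otimes_KC$, such that the following hold.
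\begin{enumerate}
\item For $x\in T$ the series $\chi_x:=\exp\bigl(\sum_i\omega_i(x)\ell_i\bigr)$ lies in $o_C[[Z]]$. The pairing $(x,z)\mapsto\chi_x(z)$ identifies $F[p^m](o_C)$ with the character group of $T/p^mT$, for every $m$.
\item For each $\mu'>\mu(T,W)$ there is a constant $c$ such that $[p^m]$ maps $\B(p^{-1/t})$ into $\B(p^{-2})$ whenever $t\in\N$ and $m\geq\mu'\log_pt+c$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{SW}, Thm.~B, there is a $p$-divisible group $\mathcal{G}$ over $o_C$ with $T_p(\mathcal{G}^\vee)=T$ for which the Hodge--Tate map identifies $\mathrm{Lie}\,\mathcal{G}\otimes C$ with $W\otimes_KC$ (see also \cite{KS}, Thm.~C). An element $x\in T$ is then a homomorphism $\chi_x\colon\mathcal{G}\to\mu_{p^\infty}$ whose derivative is evaluation at $x$. A nonzero \'etale quotient of $\mathcal{G}$ would give some $x\neq0$ with vanishing derivative. So $\mathcal{G}$ is connected, and it is given by a formal group law $F$. Taking for $\omega_i$ the basis of the Lie algebra given by the coordinates, (1) is Cartier duality.

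We claim that the largest Newton slope of the special fibre of $\mathcal{G}$ is $\mu(T,W)$. Slopes are normalized so that $\mu_{p^\infty}$ has slope $1$. By \cite{SW}, Prop.~5.1.6 and Sect.~5.2, the Newton slopes are the slopes of the vector bundle $\mathcal{E}$ on the Fargues--Fontaine curve given by the modification
\[0\longrightarrow\Hom(T,\Q_p)\otimes\mathcal{O}\longrightarrow\mathcal{E}\longrightarrow i_{\infty*}(W\otimes_KC)\longrightarrow0\]
determined by $W$. This bundle is the one attached to the following filtered $\varphi$-module $D$ over $K$. Its underlying space is $\Hom(T,\Q_p)\otimes K_0$, where $K_0$ is the maximal unramified subfield of $K$. Its Frobenius is that of $K_0$, and its filtration is $\mathrm{Fil}^0=D_K$, $\mathrm{Fil}^1=W$, $\mathrm{Fil}^2=0$. The Harder--Narasimhan filtration of $\mathcal{E}$ is induced by that of $D$, with the same slopes (\cite{FF}, Prop.~10.5.6). The $\varphi$-submodules of $D$ are the spaces $\fb\otimes K_0$, and such a space has degree $\dim(W\cap\fb_K)$. This proves the claim.

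By the Dieudonn\'e--Manin classification we can therefore find $a,b\in\N$ with $a/b\leq\mu'$ such that, on the special fibre, $[p^a]$ factors through the $b$-th power of Frobenius. The finitely many coefficients of $[p^a](Z)$ in degrees less than $p^b$ then have positive valuation. Write $v(z):=\min_iv(z_i)$. We obtain some $0<\epsilon_0\leq1$ with
\[v([p^a]z)\geq\min(p^bv(z),\epsilon_0).\]
If $v(z)\geq1/t$ and $i:=\lceil(\log_pt)/b\rceil$, iteration gives $v([p^{ai}]z)\geq\epsilon_0$. We also have $v([p]z)\geq\min(2v(z),1+v(z))$. So a further number of multiplications by $p$, depending only on $\epsilon_0$, raises the valuation to at least $2$. Since $ai\leq\mu'\log_pt+a$, we obtain (2).
\end{proof}

\section{Interpolation on a lattice}

We now extend Prop.~\ref{markovL} to an arbitrary pair $(T,W)$ with $W\neq0$, at the cost of an arbitrarily small loss in the exponent.

\begin{proposition}\label{markov}
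Let $\theta>\mu(T,W)$. There are an integer $j\geq0$ and a constant $c$ with the following property. Let $t\in\N$, and let $\phi\neq0$ be a $W$-series converging on $p^{-j}T_C$ with $\deg_{p^{-j}T}\phi\leq t$. Then $\phi$ has level $m$ on $T$ for all $m\geq\theta\log_pt+c$.
\end{proposition}

\begin{proof}
Dividing $T$ by the submodule killed by $W$ changes neither the norms of $W$-series nor $\mu(T,W)$. So we may use the data of Prop.~\ref{formal}. For $m\geq0$ put
\[\|\phi\|_{(m)}:=\sup\{|\phi(x+y)|:x\in T,\ y\in p^mT_C\}.\]
The idea is to show that these norms change little between two consecutive values of $m$ of the expected size.

\smallskip
{\it Step 1: expansion along the formal group.} The linear terms of the $\chi_x$ show that $|\omega_i(x)|\leq1$ on $T$. Hence $\omega=(\omega_1,\dots,\omega_w)$ maps $T_C$ onto a lattice lying between $p^eo_C^w$ and $o_C^w$, for some integer $e\geq0$. Write a $W$-series as $\psi=\sum_\beta a_\beta\,\omega^\beta/\beta!$. Since $p^{-|\beta|}\leq|\beta!|\leq1$, we have
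\begin{equation}\label{compare}
p^{-i}\|\psi_i\|_T\leq\max_{|\beta|=i}|a_\beta|\leq p^{ei}\|\psi_i\|_T.
\end{equation}
We take $j:=e+3$.

The partial derivatives of $\ell$ have integral coefficients. It follows that $\ell$ is an automorphism of $\B(\rho)$ for every $\rho\leq p^{-2}$. Thus the $Z^\al$ and the $\ell^\beta$ are two orthogonal bases of $\mathcal{O}(\B(\rho))$, with norms $\rho^{|\al|}$ and $\rho^{|\beta|}$ respectively. If $\psi$ converges on $p^{-j}T_C$, then by \eqref{compare} the rule $\langle\ell^\beta,\psi\rangle:=a_\beta$ defines a continuous functional on $\mathcal{O}(\B(p^{-3}))$, and
\begin{equation}\label{pairing}
|\langle f,\psi\rangle|\leq\|f\|_{\B(p^{-3})}\,\|\psi\|_{p^{-j}T}.
\end{equation}
For $y\in T_C$, Taylor's formula reads
\begin{equation}\label{taylor}
\Bigl\langle\exp\Bigl(\sum_i\omega_i(y)\ell_i\Bigr)\ell^\beta,\ \psi\Bigr\rangle=(\partial^\beta\psi)(y),\qquad\partial_i:=\partial/\partial\omega_i.
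\end{equation}

Scale $\phi$ so that $\|\phi\|_{p^{-j}T}=1$, and put
\[c_\al:=\langle Z^\al,\phi\rangle,\qquad\nu:=\max_\al|c_\al|.\]
By \eqref{pairing} we have $|c_\al|\leq p^{-3|\al|}$. By hypothesis $\|\phi_i\|_T=p^{-ji}$ for some $i\leq t$. Let $a_\beta$ be the coefficients of $\phi$. Computing the norm of the functional on $\mathcal{O}(\B(p^{-2}))$ in both bases, and using \eqref{compare}, we find
\[\max_\al|c_\al|p^{2|\al|}=\max_\beta|a_\beta|p^{2|\beta|}\geq p^{-jt}.\]
An index $\al$ realizing the left-hand side satisfies $p^{-|\al|}\geq p^{-jt}$. So $|\al|\leq jt$, and $\nu\geq p^{-3jt}$. Therefore all indices satisfy $|c_\al|\leq\nu\min(1,p^{3(jt-|\al|)})$. Distinguishing the cases $|\al|\leq jt$ and $|\al|>jt$, we deduce
\begin{equation}\label{decay}
|c_\al|\,p^{|\al|/t}\leq p^j\nu\qquad\text{for all }\al.
\end{equation}

\smallskip
{\it Step 2: an upper bound.} Fix $\mu'$ with $\mu(T,W)<\mu'<\theta$. Let $m_0\geq0$ be the least integer allowed by Prop.~\ref{formal}(2) for $\mu'$ and $t$. Thus $m_0=\mu'\log_pt+O(1)$, where here and below implied constants are independent of $t$ and $\phi$.

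For $x\in T$ and $y\in T_C$, the function
\[f:=\chi_x\cdot\exp\Bigl(\sum_i\omega_i(y)\,\ell_i\circ[p^{m_0}]\Bigr)\]
is analytic and bounded by one on $\B(p^{-1/t})$. Hence $f=\sum f_\al Z^\al$ with $|f_\al|\leq p^{|\al|/t}$. Since $\ell\circ[p^{m_0}]=p^{m_0}\ell$, formula \eqref{taylor} gives
\[\phi(x+p^{m_0}y)=\langle f,\phi\rangle=\sum_\al f_\al c_\al.\]
By \eqref{decay},
\begin{equation}\label{U}
\|\phi\|_{(m_0)}\leq p^j\nu.
\end{equation}

\smallskip
{\it Step 3: a lower bound.} Let $m\geq0$ and $s:=m+j$. The ring $o_C[[Z]]$ is finite free over itself via $[p^s]$. For $f\in o_C[[Z]]$ and $x\in T$, let $g_x\in o_C[[Z]]$ be the trace of $\chi_{-x}f$ along this map. Thus
\[g_x([p^s]z)=\sum_{\eta\in F[p^s](o_C)}(\chi_{-x}f)(z+_F\eta).\]
Let $x$ run through representatives for $T/p^sT$. Orthogonality of characters gives
\[f=p^{-sn}\sum_x\chi_x\cdot(g_x\circ[p^s]).\]
Expand $g_x$ in the $\ell^\beta$ on $\B(p^{-3})$. Then \eqref{taylor} shows that
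\[\langle\chi_x\cdot(g_x\circ[p^s]),\phi\rangle=\langle g_x,\psi_x\rangle,\qquad\text{where }\psi_x(y):=\phi(x+p^sy).\]
We have $\|\psi_x\|_{p^{-j}T}\leq\|\phi\|_{(m)}$. Applying \eqref{pairing} and taking $f=Z^\al$, we obtain
\begin{equation}\label{L}
\nu\leq p^{(m+j)n}\|\phi\|_{(m)}.
\end{equation}
Together, \eqref{U} and \eqref{L} give
\begin{equation}\label{slow}
\|\phi\|_{(m_0)}\leq p^B\|\phi\|_{(m_0+1)},\qquad B:=j+(m_0+1+j)n.
\end{equation}

\smallskip
{\it Step 4: Mahler coefficients.} Identify $T$ with $\Z_p^n$ and write $\phi=\sum_\gamma b_\gamma\binom{x}{\gamma}$ on $T$. We have $\|\phi\|_\infty=\max|b_\gamma|$. By Amice's theorem \cite{Am},
\[\|\phi\|_{(m)}=\max_\gamma|b_\gamma|\,p^{w_m(\gamma)},\qquad w_m(\gamma):=\sum_{i=1}^n\sum_{l>m}\lfloor\gamma_i/p^l\rfloor.\]
Since $w_{m+1}\leq w_m/2$, it follows that $\|\phi\|_{(m+1)}^2\leq\|\phi\|_{(m)}\|\phi\|_\infty$. Squaring \eqref{slow} therefore yields $\|\phi\|_{(m_0)}\leq p^{2B}\|\phi\|_\infty$, that is,
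\[|b_\gamma|\leq p^{2B-w_{m_0}(\gamma)}\|\phi\|_\infty.\]

Let $m>m_0$ satisfy $p^{m-m_0-1}>2B$. If some $\gamma_i\geq p^m$, then $w_{m_0}(\gamma)>2B$, and so $|b_\gamma|<\|\phi\|_\infty$. If all $\gamma_i<p^m$, then $\binom{x}{\gamma}$ is constant modulo $p$ on the cosets of $p^mT$. Hence $\phi$ has level $m$. Finally $B=O(1+\log_pt)$ and $\mu'<\theta$. So the condition on $m$ holds for all $m\geq\theta\log_pt+c$, with a suitable constant $c$.
\end{proof}

\section{The inequality}

We can now compare the two counts. Assume $\Pi^\kk\neq0$. Fix $\fl,\lambda,P,u$ as in Lem.~\ref{cyclic}, and let $W$ be the annihilator of $\kk$.

\begin{lemma}\label{count}
Suppose that there are $\theta>0$, an integer $j\geq0$ and a constant $c$ with the following property. For all $t\in\N$, every nonzero $W$-series converging on $p^3\fl_C$ with $\deg_{p^3\fl}\phi\leq t$ has level $m$ on $p^{3+j}\fl$ whenever $m\geq\theta\log_pt+c$. Then $\dim\Pi^\kk\leq\theta\dim\Pi$.
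\end{lemma}

\begin{proof}
The lattice $p^{3+j}\fl$ is uniform, and its group $H_1$ lies in $\exp(p^\kappa\fl)$. Put $k:=\dim\Pi^\kk=\dim P$, and let $E_t$ be the space from Prop.~\ref{coefficients}. Restriction embeds $E_t$ in $C(H_1,K)$, and $\phi_\xi$ becomes the function $h\mapsto\xi(hu)$. By continuity, its integral against a measure $\delta\in o[[H_1]]$ is $\xi(\delta u)$. So by Lem.~\ref{cyclic}(3), $E_t$ is orthogonal to the annihilator of $\lambda$.

All nonzero elements of $E_t$ have level $m:=\lceil\theta\log_p(3t)+c\rceil$. Lem.~\ref{growth} now gives
\[\binom{t+k}{k}=O\bigl(p^{m\dim\Pi}\bigr)=O\bigl(t^{\theta\dim\Pi}\bigr)\qquad(t\to\infty).\]
Hence $k\leq\theta\dim\Pi$.
\end{proof}

\begin{theorem}\label{thmA}
Let $G$ be a locally $L$-analytic group, $L\subseteq K$, and let $\Pi$ be an admissible Banach representation of $G$. Then
\[[L:\Q_p]\cdot\dim\Pi^{\Lan}\leq\dim\Pi.\]
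\end{theorem}

\begin{proof}
Start in Lem.~\ref{cyclic} from a uniform $o_L$-lattice. Then $\fl$ is an $o_L$-lattice, and $W$ is the space of $L$-linear forms. Apply Prop.~\ref{markovL} to $p^3\fl$. It shows that the hypothesis of Lem.~\ref{count} holds with $\theta=1/d$, $j=0$ and $c=2$.
\end{proof}

\begin{theorem}\label{thmB}
Let $G$ be a locally $\Q_p$-analytic group, $\kk$ an ideal of $\lie_K$ and $\Pi$ an admissible Banach representation of $G$. Then
\[\dim\Pi^\kk\leq\mu(\kk)\dim\Pi.\]
There is a compact open subgroup $H$ with an infinite quotient $\overline H$ such that equality holds for the $H$-representation $C(\overline H,K)$.
\end{theorem}

\begin{proof}
If $W=0$, the series of Prop.~\ref{coefficients} are constant, so $\dim\Pi^\kk=0$. Otherwise let $\theta>\mu(\kk)$. By Lem.~\ref{HN}, Prop.~\ref{markov} applies to $(\fl,W)$ and $\theta$, and provides $j$ and $c$. Use it for the series $x\mapsto\phi(p^{3+j}x)$, whose degree with respect to $p^{-j}\fl$ is $\deg_{p^3\fl}\phi$. This verifies the hypothesis of Lem.~\ref{count}. Now let $\theta$ tend to $\mu(\kk)$.

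For the last assertion, choose an ideal $\fa$ realizing $\mu(\kk)$ and a uniform lattice $T$ with group $H$. The lattice $T/(T\cap\fa)$ defines a uniform quotient $\overline H$ of $H$ with Lie algebra $\overline\lie:=\lie/\fa$ (\cite{DDMS}, Prop.~4.31). The representation $\Pi:=C(\overline H,K)$ has dimension $\dim\overline\lie$.

Let $\overline\kk$ be the image of $\kk$ in $\overline\lie_K$. The dual of $\Pi^\kk$ is $N=D(\overline H,K)/\overline\kk D(\overline H,K)$. By (D1), each $N_m$ is finite free over the completed enveloping algebra of an $o$-lattice in $\overline\lie_K/\overline\kk$. So (D2) and (D3) give $\dim\Pi^\kk=\dim_K\lie_K/(\kk+\fa_K)$, as required.
\end{proof}

\section{Applications}

We draw three consequences. Schmidt showed that a coadmissible module with a locally finite action of $U(\lie)$ is zero-dimensional (\cite{S1}, Thm.~8.2). Our first corollary forces local finiteness in all sufficiently small Banach representations.

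\begin{corollary}
Let $G$ be locally $L$-analytic and let $\Pi$ be an admissible Banach representation with $\dim\Pi<[L:\Q_p]$. Then every locally $L$-analytic vector of $\Pi$ lies in a finite-dimensional subrepresentation of a compact open subgroup.
\end{corollary}

\begin{proof}
We may assume $\Pi^{\Lan}\neq0$. By Thm.~\ref{thmA} its dual $N$ has dimension zero. By (D2) and (D3), $N_m$ is then finite-dimensional for all large $m$. As $N=\varprojlim N_m$, the representation $\Pi^{\Lan}$ is the union of the images of the $N_m'$.
\end{proof}

Next let $\mathbf{G}$ be a connected reductive group over $L$ whose flag variety has dimension $f$, and let $G$ be open in $\mathbf{G}(L)$. Assume that $K$ contains all conjugates of $L$. Let $J$ be a set of embeddings $L\to K$, and let $Y$ be an algebraic representation of $\mathrm{Res}_{L/\Q_p}\mathbf{G}$ over $K$. Put
\[\Pi_{J,Y}:=(\Pi^\an\otimes_KY')^{\kk_J}=\Hom_{\kk_J}(Y,\Pi^\an).\]
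This space records the vectors that are locally algebraic of type $Y$ at the embeddings outside $J$. For trivial $Y$ it is the space of $J$-analytic vectors.

\begin{corollary}
Every admissible Banach representation $\Pi$ of $G$ satisfies
\[\dim\Pi_{J,Y}\leq\frac{|J|}{d}\dim\Pi.\]
In particular:
\begin{enumerate}
\item If $\dim\Pi\leq df$, then $\dim\Pi_{J,Y}\leq|J|f$ for all $J$ and $Y$.
\item If $\dim\Pi^{\Lan}\geq f$, then $\dim\Pi\geq df$.
\item Let $p>2$ and let $G$ be $\mathrm{GL}_2(L)$ or the unit group of the quaternion division algebra over $L$. If $\Pi^\an$ has an infinitesimal character, then $\dim\Pi_{J,Y}\leq|J|$ for all $J$ and $Y$.
\end{enumerate}
\end{corollary}

\begin{proof}
Choose a compact open subgroup $H$ that preserves a lattice in $Y'$ and acts trivially on its reduction. Then $\Pi\otimes Y'$ is an admissible representation of $H$, and modulo $\pi$ it is a finite direct sum of copies of the reduction of $\Pi$. So it has dimension $\dim\Pi$. Its locally analytic vectors are $\Pi^\an\otimes Y'$. The inequality now follows from Thm.~\ref{thmB} and Lem.~\ref{HN}(2), and it implies (1) and (2). Under the assumptions of (3), the main theorem of \cite{So} states that $\dim\Pi\leq d$, so (1) applies.
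\end{proof}

Finally, for abelian groups Theorem B is an inequality of Ax--Schanuel type in which formal subschemes take the place of algebraic subvarieties. Let $\widehat T$ be the rigid analytic generic fibre of $\mathrm{Spf}\,o[[T]]$, that is, the open polydisc of continuous characters of $T$. Let $\widehat T_W$ be the closed subgroup of those characters whose derivative lies in $W$.

\begin{corollary}
If $\mathcal{Z}\subseteq\widehat T$ is the zero locus of an ideal of $o[[T]]$, then
\[\dim(\mathcal{Z}\cap\widehat T_W)\leq\mu(T,W)\dim\mathcal{Z}.\]
In particular, if $T$ is a free $o_L$-module, $L\subseteq K$ and $\dim\mathcal{Z}<[L:\Q_p]$, then the locally $L$-analytic characters in $\mathcal{Z}$ form a discrete set.
\end{corollary}

\begin{proof}
Let $I$ be the ideal, $\Pi$ the representation with dual $(o[[T]]/I)[1/p]$, and $\kk$ the annihilator of $W$. The Fourier transform identifies $D(T,K)$ with $\mathcal{O}(\widehat T)$ (\cite{ST2}, Thm.~2.2). Under it, the duals of $\Pi^\an$ and $\Pi^\kk$ become the global sections of coherent sheaves with supports $\mathcal{Z}$ and $\mathcal{Z}\cap\widehat T_W$. On a smooth affinoid, the grade of a coherent module is the codimension of its support. Hence $\dim\Pi=\dim\Pi^\an=\dim\mathcal{Z}$ and $\dim\Pi^\kk=\dim(\mathcal{Z}\cap\widehat T_W)$. The two assertions now follow from Thm.~\ref{thmB} and Thm.~\ref{thmA} respectively.
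\end{proof}

\begin{thebibliography}{DDMS}

\bibitem[Am]{Am} Y.~Amice, \emph{Interpolation $p$-adique}, Bull. Soc. Math. France \textbf{92} (1964), 117--180.

\bibitem[Bo]{Bo} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chap.~2--3}, Hermann, Paris, 1972.

\bibitem[Di]{Di} P.~Ding, \emph{Finite length of locally analytic vectors for $\mathrm{GL}_2(F)$ and $D_F^\times$}, arXiv:2610.15841.

\bibitem[DDMS]{DDMS} J.~D.~Dixon, M.~P.~F.~du Sautoy, A.~Mann and D.~Segal, \emph{Analytic pro-$p$ groups}, 2nd ed., Cambridge Univ. Press, 1999.

\bibitem[DPS]{DPS} G.~Dospinescu, V.~Pa\v{s}k\=unas and B.~Schraen, \emph{Gelfand--Kirillov dimension and the $p$-adic Jacquet--Langlands correspondence}, J. Reine Angew. Math. \textbf{801} (2023), 57--114.

\bibitem[EP]{EP} M.~Emerton and V.~Pa\v{s}k\=unas, \emph{On the density of supercuspidal points of fixed regular weight in local deformation rings and global Hecke algebras}, J. \'Ec. polytech. Math. \textbf{7} (2020), 337--371.

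\bibitem[FF]{FF} L.~Fargues and J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque \textbf{406} (2018).

\bibitem[KS]{KS} G.~Kings and J.~Sprang, \emph{$p$-adic $L$-functions for Hecke characters of totally imaginary fields}, arXiv:2603.15446.

\bibitem[LVO]{LVO} H.~Li and F.~van Oystaeyen, \emph{Zariskian filtrations}, Kluwer, Dordrecht, 1996.

\bibitem[S1]{S1} T.~Schmidt, \emph{Auslander regularity of $p$-adic distribution algebras}, Represent. Theory \textbf{12} (2008), 37--57.

\bibitem[S2]{S2} T.~Schmidt, \emph{Analytic vectors in continuous $p$-adic representations}, Compos. Math. \textbf{145} (2009), 247--270.

\bibitem[ST1]{ST1} P.~Schneider and J.~Teitelbaum, \emph{Banach space representations and Iwasawa theory}, Israel J. Math. \textbf{127} (2002), 359--380.

\bibitem[ST2]{ST2} P.~Schneider and J.~Teitelbaum, \emph{$p$-adic Fourier theory}, Doc. Math. \textbf{6} (2001), 447--481.

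\bibitem[ST3]{ST3} P.~Schneider and J.~Teitelbaum, \emph{Algebras of $p$-adic distributions and admissible representations}, Invent. Math. \textbf{153} (2003), 145--196.

\bibitem[SW]{SW} P.~Scholze and J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. \textbf{1} (2013), 145--237.

\bibitem[Se]{Se} J.-P.~Serre, \emph{D\'ependance d'exponentielles $p$-adiques}, S\'eminaire Delange--Pisot--Poitou \textbf{7} (1965/66), exp.~15.

\bibitem[So]{So} R.~Sorgdrager, \emph{Gelfand--Kirillov bound for $p$-adic Banach representations with infinitesimal character for $\mathrm{GL}_2$ and quaternion units}, arXiv:2602.08856.

\end{thebibliography}

\end{document}
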